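\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title{Equality of skew Schur functions with disconnected cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\So}{\mathsf S}
\newcommand{\Ti}{\mathsf T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{abstract}
We find all skew diagrams $D'$ with $s_{D'}=s_D$ when $D$ has two or more thick parts, of any shape, subject to a nondegeneracy condition. The answer is the one conjectured by McNamara and van Willigenburg.
\end{abstract}

\maketitle

\section{Introduction}

Van Willigenburg \cite{Wi} decided when a skew Schur function equals a Schur function, and Salmasian \cite{Sa} did the same for Schur's Q-functions. Behind both results is the question of when two skew functions coincide. For Q-functions this is studied in \cite{BW,GS}. That problem contains the one for ordinary skew Schur functions (see the second remark after Theorem \ref{main}), which is our subject.

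Ribbons were classified in \cite{BTW}, and the general problem was reduced to connected diagrams in \cite{RSW}. McNamara and van Willigenburg \cite[Conjecture 5.7]{MW} then conjectured that every equality comes from rotating factors in a composition of diagrams. Their condition is sufficient \cite{MW,OH}. Its necessity is known for ribbons, for straight shapes, for multiplicity-free diagrams \cite{Gu}, and, in the work closest to ours, for ribbons thickened by a single $2\times m$ or $m\times2$ block \cite{JL}. We prove necessity for diagrams with any number $j\ge2$ of thick parts, of arbitrary shape and thickness, provided that these parts can be told apart in the sense of Theorem \ref{main}. We do not prove the conjecture for all diagrams, nor its formula for the size of an equivalence class.

The proof starts from the classical fact that the gradient of a determinant is the product of its two null vectors. An equality of skew Schur functions therefore gives a power series $\rho$ relating the null vectors of two Jacobi--Trudi matrices. We show that the coefficients of $\rho$ are polynomials, and that their Taylor expansions force both diagrams to be periodic. Deducing periodicity from terms of low order is in the spirit of \cite{BTW}, whose theorem is used in our last step.

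Section 2 sets up the notation and the null vectors. Section 3 contains the theorem and its proof.

\section{Skew Schur functions and words}

We write $D\sim D'$ if $s_D=s_{D'}$, and $D^*$ for the rotation of $D$ by $180^\circ$. We work in $\Lambda=\mathbb Q[h_1,h_2,\ldots]$, where $\deg h_i=i$, and put $H=1+h_1t+h_2t^2+\cdots$. The coefficient of $t^c$ in a series $\psi$ is written $\psi_c$ or $[t^c]\psi$.

Let $D=\lambda/\mu$ be connected, with $n$ nonempty diagonals. We call $n$ its \emph{length}. Translate the sets $A=\{\lambda_i-i\}$ and $B=\{\mu_i-i\}$ together so that $\min B=0$. Then $\max A=n$ and $s_D=\det(h_{a-b})_{a\in A,\,b\in B}$.

\begin{definition}
The word of $D$ is $w=w(0)\cdots w(n)$, where $w(x)$ is $\So$ if $x\in B\setminus A$, $\Ti$ if $x\in A\setminus B$, $+$ if $x\in A\cap B$, and $-$ otherwise. A position is a source if its letter is $\So$, a sink if it is $\Ti$, and plain otherwise.
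\end{definition}

The number of boxes on the $x$-th diagonal is the number of sources less than $x$ minus the number of sinks less than $x$. We identify diagrams with their words. Ribbons are the words in which all inner positions are plain. The word $w^*$ of $D^*$ is $w$ read backwards, with $\So$ and $\Ti$ exchanged.

The \emph{core} $\ov D$ consists of the boxes $(i,j)\in D$ with $(i+1,j+1)\in D$. Its components correspond to the maximal runs of diagonals with at least two boxes. Each is a subword of $w$ on some interval $[x,y]$. Deleting row $n$ and column $0$ of $(h_{a-b})$ leaves a block triangular matrix with determinant $s_{\ov D}$, the product of $s_X$ over the components $X$.

\begin{example}\label{one}\rm
The diagram $(4,4,2)/(1)$ has the word $\So\,\So\,\Ti\,\So-\Ti\,\Ti$. Its core has a single box on $[1,2]$ and a row of two boxes on $[3,5]$.
\end{example}

\begin{definition}
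Let $0\le k<f$ and let $E$ be a ribbon of length $k+f$ whose inner letters have period $f$. Extend them to an $f$-periodic sequence $\kappa$, with $\kappa(0)=-$ if $k=0$. Let $U$ be a connected diagram with word $u$, length $n_1$ and sets $A,B$. The word of $U\circ_kE$ is obtained from $\kappa$ on $[0,fn_1+k]$ as follows.
\begin{itemize}
\item If $k=0$, put $u(x)$ at position $fx$ for every $x$.
\item If $k>0$, put $\So$ at $fb$ for $b\in B$ and $\Ti$ at $fa+k$ for $a\in A$.
\end{itemize}
We abbreviate $\circ_0$ to $\circ$.
\end{definition}

This is the composition $U\circ_WE$ of \cite{MW} for a ribbon $E$, where $W$ consists of the first $k$ boxes of $E$. The operation $\circ$ is associative, and $(U\circ_kE)^*=U^*\circ_kE^*$.

We use three published results.
\begin{itemize}
\item If $D$ is connected then $s_D$ is irreducible in $\Lambda$ \cite[Section 6]{RSW}.
\item Two ribbons are equivalent if and only if they can be written as $K_1\circ\cdots\circ K_r$ and $K_1'\circ\cdots\circ K_r'$ with $K_i'\in\{K_i,K_i^*\}$ \cite[Theorem 4.1]{BTW}.
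\item A sequence with at least $p+q$ terms and with periods $p$ and $q$ has period $\gcd(p,q)$ \cite{FW}.
\end{itemize}

A pair of series $(\psi,\chi)$ \emph{fits} $w$ modulo $t^N$ if, for $x<N$, we have $\psi_x=0$ whenever $w(x)\in\{-,\Ti\}$ and $\chi_x=0$ whenever $w(x)\in\{+,\Ti\}$. The default is $N=n$. We call $\psi$ a \emph{solution} if $(\psi,H\psi)$ fits $w$.

By Cramer's rule there is a unique solution $\psi$ of degree less than $n$ with $\psi_0=1$. We call it \emph{the} solution of $w$. Each $\psi_c$ is homogeneous of degree $c$, and its denominator divides the product of $s_X$ over the components $X$ that begin at or before $c$. Moreover
\[
F_w:=[t^n]H\psi=\pm s_D/s_{\ov D}=h_n+(\text{a function of }h_1,\ldots,h_{n-1}).
\]
Thus $s_D$ determines $n$, $s_{\ov D}$ and $F_w$. Since $s_D$ is irreducible, $F_w$ determines $s_D$ in turn.

\begin{lemma}\label{grad}
Let $\psi,\varphi$ be the solutions of $w,w^*$. Then $F_w=F_{w^*}$, and every derivation $\delta$ satisfies
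\begin{equation}\label{eq:grad}
\delta F_w=[t^n]\,\psi\varphi\,\delta H .
\end{equation}
Next, let $H$ have coefficients in any field. Let $\psi=t^v+\cdots$ be a solution of $w$, and let $\varphi=1+\cdots$ be a solution of $w^*$ modulo $t^{n-v}$. Then any two derivations satisfy
\begin{equation}\label{eq:adj}
[t^n]\,\varphi\,\delta_2H\,\delta_1\psi=[t^n]\,\psi\,\delta_1H\,\delta_2\varphi .
\end{equation}
\end{lemma}

\begin{proof}
If $(\psi,\chi)$ fits $w$ and $(\varphi,\omega)$ fits $w^*$, then $\psi_x\omega_{n-x}=\chi_x\varphi_{n-x}=0$ for $0<x<n$. Hence $F_w=[t^n]H\psi\varphi=F_{w^*}$. In the same way $[t^n]\varphi\,\delta(H\psi)=\delta F_w$ and $[t^n]H\varphi\,\delta\psi=0$, which gives \eqref{eq:grad}. Finally $[t^n]\delta_2(H\varphi)\,\delta_1\psi=0=[t^n]\delta_1(H\psi)\,\delta_2\varphi$, so both sides of \eqref{eq:adj} equal $-[t^n]H\,\delta_1\psi\,\delta_2\varphi$.
\end{proof}

\begin{lemma}\label{comp}
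Let $\psi_\kappa$ be the solution of the infinite word $\So\kappa(1)\kappa(2)\cdots$. Let $g_j$ be the function $F$ of its initial ribbon of length $k+jf$, with $g_0=1$ if $k=0$. The solution of $U\circ_kE$ is $\psi_\kappa$ times a series in $t^f$, and
\[
F_{U\circ_kE}=g_0\,F_U\big|_{h_j=g_j/g_0}.
\]
In particular $U\circ_kE\sim U\circ_kE^*$, and $U\sim U'$ implies $U\circ_kE\sim U'\circ_kE$.
\end{lemma}

\begin{proof}
Let $\xi$ be a series in $t^f$ and $g=\sum g_jt^{jf}$. The coefficient of $t^{k+jf}$ in $(H-1)\psi_\kappa$ is $g_j$ (for $j>0$ if $k=0$). It follows that $\psi_\kappa\xi$ is a solution of $U\circ_kE$ exactly when $(\xi,g\xi)$, as a pair of series in $t^f$, fits $u$. The $g_j$ are algebraically independent, apart from $g_0$ when $k=0$. So the solution of $u$ may be evaluated at $h_j=g_j/g_0$, and the formula follows. Replacing $E$ by $E^*$ rotates each initial ribbon, and so leaves each $g_j$ unchanged.
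\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $D$ be a connected skew diagram whose core has components $X_1,\ldots,X_j$, where $j\geq2$. Assume the following.
\begin{enumerate}
\item[(i)] $X_1$ is longer than the other components, and the numbers of diagonals of $D$ on its two sides are different.
\item[(ii)] The functions $s_{X_1},\ldots,s_{X_j}$ are distinct, and none of them divides $s_{\ov{X_1}}$.
\end{enumerate}
Then $D'\sim D$ if and only if there are a connected diagram $U$, ribbons $E_1,\ldots,E_r$ with $r\geq 0$, and an integer $k$ such that
\[
D=(U\circ_kE_1)\circ E_2\circ\cdots\circ E_r,\qquad
D'=(U'\circ_kE'_1)\circ E'_2\circ\cdots\circ E'_r,
\]
where $U'\in\{U,U^*\}$ and $E_i'\in\{E_i,E_i^*\}$ for all $i$.
\end{theorem}

\noindent{\bf Remark.} Nothing is assumed about the shape of $X_1$ or about the ribbons that join the components. The proof also shows that $D'\in\{D,D^*\}$ unless the sources $x$ and the numbers $n-y$, for sinks $y$, have a common divisor greater than $1$.

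\medskip
\noindent{\bf Remark.} Let $D^\sharp=D\circ_1(3)$, where $(3)$ is a row of three boxes, and regard $D^\sharp$ as a shifted skew diagram. Its Q-function is $\det(q_{2(a-b)+1})$; see \cite[Section 3]{BW}. The $q_{2i+1}$ are algebraically independent, so $Q_{D^\sharp}=Q_{D'^\sharp}$ if and only if $D\sim D'$. Theorem \ref{main} therefore settles the corresponding equalities of Q-functions as well.

\begin{example}\rm
Let $U$ be the diagram of Example \ref{one} and let $E=(2,1)$. The diagram $U\circ E$ has $27$ boxes and satisfies (i) and (ii). Its class consists of $U\circ E$, $U^*\circ E$, $U\circ E^*$ and $U^*\circ E^*$.
\end{example}

Sufficiency follows from Lemma \ref{comp}, and the remaining subsections prove necessity. Let $D'\sim D$. By irreducibility $D'$ is connected, and the components of $\ov{D'}$ have the same Schur functions as those of $\ov D$. So corresponding components have the same length and equivalent cores. Primes will refer to $D'$, and we may replace $D'$ by its rotation.

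Let $\psi,\varphi$ be the solutions of $w,w^*$. By \eqref{eq:grad} we have $\psi\varphi\equiv\psi'\varphi'$ modulo $t^n$. Put
\[
\rho=\psi'/\psi=\varphi/\varphi'\pmod{t^n}.
\]

\subsection{The ratio has no poles}

Let $Y$ be a component of $\ov D$, on $[x,y]$, and put $\ell=y-x$. Let $\OO$ be the localization of $\Lambda$ at the prime $s_Y$, and let $\KK$ be its residue field. The $h_c$ with $c\ne\ell$ are algebraically independent and generate $\KK$.

Change the letters of $w$ at $x$ and $y$ to $-$. Take the subwords on $[x,y]$, $[0,y]$, $[x,n]$ and $[0,n]$, with their end letters made $\So$ and $\Ti$. Let $C$, $L$, $R$ and $O$ be their functions $F$. Let $\psi_1$ and $\psi_2/t^x$ be the solutions of the subwords on $[0,n]$ and $[x,n]$. Let $\varphi_1$ and $\varphi_2/t^{n-y}$ be the solutions of the rotated subwords on $[0,n]$ and $[0,y]$.

By (ii), all these have coefficients in $\OO$. Also $C=C'=\pm s_Y/s_{\ov Y}$ generates the maximal ideal. Imposing the condition at the sink $y$, and likewise in $w^*$, gives
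\begin{equation}\label{eq:split}
\psi=\psi_1-\frac LC\psi_2,\qquad
\varphi=\varphi_1-\frac RC\varphi_2,\qquad
F_w=O-\frac{LR}C .
\end{equation}

Hence $LR=L'R'$ in $\KK$. Each of the four factors has the form $h_c+{}$(a function of earlier variables), with $c>\ell$. Factoring with respect to the last variable that occurs gives $\{L,R\}=\{L',R'\}$ in $\KK$. We say that $Y$ is \emph{matched} for $w'$ if $L=L'$ and $R=R'$ in $\KK$. In that case $Y'$ also lies on $[x,y]$. Every component is matched for $w'$ or for $w'^*$.

\begin{lemma}
After rotating $D'$ if necessary, every component is matched for $w'$.
\end{lemma}

\begin{proof}
Arrange that $X=X_1$ is matched for $w'$. Let it lie on $[p_1,n-q_1]$ and have length $\ell_1$. Suppose that $Y\ne X$ is matched for $w'^*$. By symmetry we may assume that $Y$ is to the left of $X$ in $w$.

Let $\KK_0\subset\KK$ be generated by $h_1,\ldots,h_{\ell_1-1}$. By (i) and (ii), the functions $s_{\ov X}$, $s_{\ov Y}$ and $s_{X_i}$ for $X_i\neq X,Y$ are nonzero elements of $\KK_0$. So $R$ lies in $\KK_0[h_{\ell_1},h_{\ell_1+1},\ldots][1/F_X]$.

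Apply \eqref{eq:split} to the subword that defines $R$ and to its component $X$. We see that $R$ has a simple pole along $F_X=0$. Up to sign, its residue is a product of two factors of the above form, with last variables $h_{n-q_1-x}$ and $h_{n-p_1}$.

The corresponding function for $w'^*$ has the same pole and residue. So $X'^*$ lies to the right of $Y'^*$, and since it occupies $[q_1,n-p_1]$, the two last variables are $h_{n-p_1-x}$ and $h_{n-q_1}$. Therefore
\[
\{n-q_1-x,\ n-p_1\}=\{n-p_1-x,\ n-q_1\}.
\]
As $x>0$, this forces $p_1=q_1$, contrary to (i).
\end{proof}

\begin{proposition}\label{poly}
For $c<n$, the coefficient $\rho_c$ is a homogeneous polynomial of degree $c$.
\end{proposition}

\begin{proof}
The only possible poles of $\rho$ are along the $s_Y$. We exclude them one at a time, from left to right.

The functions $G=(L-L')/C$ and $\wt G=(R-R')/C$ lie in $\OO$. By \eqref{eq:split},
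\[
G=\psi'_x-\psi_x=\rho_x+\sum_{0<c<x}\rho_c\psi_{x-c}.
\]
The last sum involves only $h_1,\ldots,h_{x-1}$, and it has poles only along components to the left of $Y$. So $\rho_x$ has no pole along $s_Y$. It has none along the earlier components by induction, and the later ones do not enter into it. Hence $\rho_x$ is a polynomial, and $G$ involves only $h_1,\ldots,h_x$. The series $\Gamma=\sum_i(\partial G/\partial h_i)\,t^{n-i}$ is therefore divisible by $t^{n-x}$.

By \eqref{eq:grad} we have $\delta C=[t^n]\psi_2\varphi_2\,\delta H$ and $\delta L=[t^n]\psi_1\varphi_2\,\delta H$. Thus $C\,\delta(L/C)=[t^n]\psi\varphi_2\,\delta H$. Subtracting the same identity for $w'$ gives $\psi\varphi_2-\psi'\varphi_2'\equiv C\Gamma$ modulo $t^n$. Since $\psi\equiv\psi_1$ modulo $t^x$, we get
\[
\varphi_2-\rho\varphi_2'\equiv C\Gamma/\psi_1\pmod {t^n}.
\]
Substituting this and \eqref{eq:split} into $\varphi=\rho\varphi'$ yields
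\begin{equation}\label{eq:reg}
\rho\,(\varphi_1'+\wt G\varphi_2')\equiv\varphi_1-R\,\Gamma/\psi_1\pmod{t^n}.
\end{equation}
The second factor on the left has constant term $1$, so $\rho$ has coefficients in $\OO$.
\end{proof}

From now on $\rho=\rho(H)$ may be evaluated at any series with constant term $1$ over any commutative $\mathbb Q$-algebra. Put $\wt w=w'^*$, and let $(u,u')$ stand for either $(w,w')$ or $(\wt w,w^*)$. These two pairs play symmetric roles, and they share the same $\rho$.

\begin{lemma}\label{transport}
Let $\psi_0=\chi_0=1$ and $\rho=\rho(\chi/\psi)$. Then $(\psi,\chi)$ fits $u$ if and only if $(\rho\psi,\rho\chi)$ fits $u'$.
\end{lemma}

\begin{proof}
The pairs that fit $u$ form an affine space, on which the ``only if'' part is a polynomial identity. It holds on the nonempty open set where $s_{\ov D}(\chi/\psi)\neq0$, because there $\psi$ is the solution of $u$. For the converse use $1/\rho$.
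\end{proof}

\subsection{The linear term}

For $0<c<n$, let $m(c)$ be the coefficient of $h_c$ in $\rho_c$. At a plain position of $u$, put $\pi(c)=1$ if the letter is $+$ and $\pi(c)=0$ if it is $-$. Define $\pi'$ in the same way for $u'$.

Let $p$ be the first positive source of $w$, and let $n-q$ be its last sink before $n$. The symbols $\ve,\ve_1,\ve_2$ denote variables of square zero.

\begin{lemma}\label{linear}
The words $u$ and $u'$ have the same sources and sinks, and $m=\pi-\pi'$ at plain positions. The function $m$ extends to a periodic function on $\ZZ$ with $m(n-c)=-m(c)$. Its least period $d$ divides every source of $w$ and of $\wt w$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{transport} to $(1+\ve\alpha t^c,1+\ve\beta t^c)$. Multiplication by $\rho$ adds $m(c)(\beta-\alpha)$ to both $\alpha$ and $\beta$. This invertible linear map must carry the values allowed by $u(c)$ onto those allowed by $u'(c)$. The first sentence follows.

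Next let $x>0$ be a source and let $y>0$ not be a sink. Start from $\psi=\chi=1+\alpha t^x$. Add $-\ve t^y$ to $\psi$ or $\ve t^y$ to $\chi$, whichever $u(y)$ allows. Then $\log(\chi/\psi)=\ve t^y/(1+\alpha t^x)$. For $i\ge1$, the series $\rho\psi$ and $\rho\chi$ have the same coefficient $\ve(-\alpha)^i\big(m(y+ix)-m(y+ix-x)\big)$ at $t^{y+ix}$. Hence
\begin{equation}\label{eq:A}
m(y+ix)=m(y+ix-x)\quad\text{if $y+ix<n$ is not a source.}
\end{equation}

Now subtract \eqref{eq:adj} for $(\psi,\varphi)$ from \eqref{eq:adj} for $(\rho\psi,\varphi/\rho)$. This gives
\begin{equation}\label{eq:skew}
[t^n]\,\psi\varphi\,(\delta_2H\,\delta_1\log\rho+\delta_1H\,\delta_2\log\rho)=0 .
\end{equation}
With $\delta_1=\partial/\partial h_c$ and $\delta_2=\partial/\partial h_{n-c}$ we get $m(c)+m(n-c)=0$.

We repeat this over the field $\KK$ of the first component, which lies on $[p,p+\ell]$. There $\psi_2$ is a solution of $w$. Taking residues in $\psi'=\rho\psi$ shows that $\rho\psi_2=\psi_2'$ is a solution of $w'$. Modulo $t^{n-p}$, the series $\varphi_1$ is a solution of $w^*$, and by \eqref{eq:reg} the series $\varphi_1/\rho$ is a solution of $w'^*$. So \eqref{eq:skew} holds for $\psi_2$ and $\varphi_1$.

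The derivations $\partial/\partial h_c$ of $\KK$, for $c\neq\ell$, give $m(c)+m(n-p-c)=0$ unless $c$ or $n-p-c$ equals $\ell$. This relation is equivalent to $m(c+p)=m(c)$. For $c=\ell$ it follows from \eqref{eq:A} with $x=p$ and $0<y\le p$, since $\ell+p$ is a sink. So $m$ has period $p$. By symmetry it has period $q$, and by \cite{FW} it has period $\gcd(p,q)$. In particular $d$ divides $p$ and $q$.

Suppose that $x$ is the last source of $u$ not divisible by $d$. Then $x+d<n$. By \eqref{eq:A} with $0<y\le d$, we have $m(y+x)=m(y)$ for every residue $y\not\equiv-x$ modulo $d$. The remaining equality follows by going around the cycle $0,x,2x,\ldots,-x$. So $x$ is a period of $m$, a contradiction.
\end{proof}

If $m=0$ then $w=w'$ and we are done. Assume from now on that $m\ne0$, so that $d\ge2$. Until the end of Section \ref{caseII}, congruences are modulo $d$ and the goal is the following.

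\begin{proposition}\label{period}
There is a multiple $f$ of $d$ that divides all sources of $w$ and $\wt w$ and has the following property. Any two plain positions of $w$ that are congruent modulo $f$ carry the same letter, unless they and $n$ are all multiples of $f$.
\end{proposition}

The proposition is symmetric in our two pairs, so we may assume that $p\le q$. The core has at least two components, so
\begin{equation}\label{eq:room}
n>p+q+e\quad\text{whenever $e$ divides all sources of $w$.}
\end{equation}

\subsection{The quadratic term}

A position is \emph{good} if it is congruent to neither $0$ nor $n$. Good positions are plain. A pair of residues $(r,s)$ is \emph{admissible} if
\[
r\not\equiv0,\quad m(r)=0,\quad m(s)\neq0,\quad m(r+s)\ne m(s),\quad s\not\equiv n,\quad r+s\text{ is good}.
\]

\begin{lemma}\label{edge}
Every $r\not\equiv0$ with $m(r)=0$ belongs to an admissible pair $(r,s)$.
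\end{lemma}

\begin{proof}
If $m(0)\ne0$, take $s=0$. Now let $m(0)=m(n)=0$. It suffices to find $s\not\equiv-r$ with $m(s)\ne0$ and $m(r+s)\neq m(s)$, since the other conditions then hold automatically.

Suppose there is no such $s$. Then $m$ is constant on every coset of the subgroup $\langle r\rangle$ other than $\langle r\rangle$ itself, and all its nonzero values on $\langle r\rangle$ equal $m(-r)$. As $r$ is not a period, $m$ is not constant on $\langle r\rangle$. The reflection $c\mapsto n-c$ must therefore preserve $\langle r\rangle$. So $m$ takes values of both signs there, a contradiction.
\end{proof}

Let $(\psi^0,\chi^0)$ fit $u$, be supported on $d\ZZ$, and have constant terms $1$. Put $H^0=\chi^0/\psi^0$. Let $\zeta$ be a series supported on a class $r\not\equiv0$. If $\zeta=\alpha/\psi^0+\beta/\chi^0$, where $(\alpha,\beta)$ fits $u$, we put $\pi_r\zeta=\alpha/\psi^0$. Such an expression is unique, and it always exists when $r$ is good. Define $\pi'_r$ in the same way from $u'$.

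Let $\mathcal B$ be the second derivative of $\log\rho$ with respect to $\log H$ at $H^0$. It depends polynomially on $H^0$.

\begin{lemma}\label{hess}
Assume that $H^0=1$ or $d\mid n$. Let $(r,s)$ be admissible. Let $\zeta$ and $\eta$ be supported on the classes $r$ and $s$, with $\pi_r\zeta$ defined. Then, modulo $t^n$,
\[
\mathcal B(\zeta,\eta)=\big(m(s)-m(r+s)\big)(\pi_r\zeta)\,\eta-m(s)\,\pi'_{r+s}(\zeta\eta)+c_{r,s}\,\zeta\eta ,
\]
where the constant $c_{r,s}$ depends only on $m$, $r$ and $s$.
\end{lemma}

\begin{proof}
We first claim that $\rho(H^0)=1$, and that the first derivative of $\log\rho$ acts on each of the classes $r$, $s$, $r+s$ as multiplication by the value of $m$. This is clear if $H^0=1$.

If $d\mid n$, then $m(0)=0$ and the three classes are good. The words $u$ and $u'$ restrict to the same connected word on $d\ZZ$. It has a unique solution for generic $H^0$, so $\rho(H^0)=1$. By Lemma \ref{transport} the derivative on a good class $i$ is $\pi_i-\pi_i'$, which is the scalar $m(i)$.

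The class $s$ has no sinks, and all its plain letters have the same value $\sigma=(1+m(s))/2$ of $\pi$. Put
\[
a_1=-\pi_r\zeta,\quad a_2=-\sigma\eta,\quad b_1=a_1+\zeta,\quad b_2=a_2+\eta .
\]
Then $\psi=\psi^0(1+\ve_1a_1+\ve_2a_2)$ and $\chi=\chi^0(1+\ve_1b_1+\ve_2b_2)$ fit $u$, and
\[
\log(\chi/\psi)=\log H^0+\ve_1\zeta+\ve_2\eta+\ve_1\ve_2(a_1a_2-b_1b_2).
\]
The coefficients of $\ve_1\ve_2$ in $\rho\psi/\psi^0$ and $\rho\chi/\chi^0$ are $V$ and $V+m(s)\zeta\eta$, where
\[
V=\mathcal B(\zeta,\eta)+m(s)a_1\eta+m(r+s)(a_1a_2-b_1b_2).
\]
Lemma \ref{transport} gives $V=-m(s)\pi'_{r+s}(\zeta\eta)$. It remains to note that $a_1a_2-b_1b_2=(\pi_r\zeta)\eta+(\sigma-1)\zeta\eta$.
\end{proof}

At $H^0=1$, homogeneity gives $\mathcal B(t^z,t^y)=b(z,y)t^{z+y}$ for some numbers $b(z,y)$. Let $x>0$ be a source of $u$, let $z\equiv r$ be plain, and let $y\equiv s$ be positive. Take $\psi^0=\chi^0=1+\alpha t^x$, $\zeta=t^z/\psi^0$ and $\eta=t^y$. Comparing powers of $\alpha$ in Lemma \ref{hess}, we find
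\begin{equation}\label{eq:b}
b(z+ix,y)=\big(m(s)-m(r+s)\big)\pi(z)-m(s)\pi'(z+y)+c_{r,s}
\end{equation}
for all $i\ge0$ with $z+ix+y<n$.

For good $z$, put $\theta(z)=\pi(z+x)-\pi(z)$. This equals $\pi'(z+x)-\pi'(z)$, and it vanishes where $m\ne0$. By \eqref{eq:b},
\begin{equation}\label{eq:E}
\big(m(s)-m(r+s)\big)\,\theta(z)=m(s)\,\theta(z+y)
\end{equation}
whenever $z$ is good and $z+y<n-x$.

\begin{lemma}\label{witness}
Let $e$ be a multiple of $d$. Let $\theta$ be an $e$-periodic function on the good positions that vanishes where $m\neq0$. Suppose that its sum over each class modulo $d$ in one period is zero. If \eqref{eq:E} holds for all admissible classes and all good $z>0$ and $y>0$ with $z+y<e$, then $\theta=0$.
\end{lemma}

\begin{proof}
Let $r\in(0,d)$ be the least class on which $\theta$ is not zero. Choose an admissible $s\in(0,d]$.

If $s=d$, then \eqref{eq:E} says that $\theta$ is constant on the class $r$. If $r+s<d$, the same follows by comparing $(z+d,s)$ with $(z,s+d)$. Otherwise $r+s-d$ is a smaller class, and \eqref{eq:E} gives $\theta(z)=0$ for all $z\equiv r$ with $z<e-d$. In every case the zero sum forces $\theta$ to vanish on the class $r$.
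\end{proof}

\begin{lemma}\label{good}
The letters of $w$ at good positions are periodic. The least multiple $d_1$ of $d$ that is a period divides all sources of $w$ and $\wt w$. On each good class, the functions $\pi$ of $w$ and of $\wt w$ differ by a constant.
\end{lemma}

\begin{proof}
On a class with $m\ne0$ all four words have constant letters. So let $r\in(0,d)$ be good with $m(r)=0$, and choose an admissible $s\in(0,d]$. By \eqref{eq:b},
\[
b(z+d,s)-b(z,s+d)=\big(m(s)-m(r+s)\big)\big(\pi(z+d)-\pi(z)\big).
\]
The left side is the same for $w$ and $\wt w$. So their functions $\pi$ differ by a constant on the part of the class below $n-d$.

Take $u=w$, $x=p$ and $N=n-p$. By \eqref{eq:room} we have $N>2d$ and $n-2p>d$. By \eqref{eq:E}, the function $\theta$ has a constant value $\theta_r$ at the positions $z\equiv r$ with $z<N-s$. If $s=d$, this holds for all $z<N$. We claim that $\theta_r=0$.

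Suppose first that $s=d$ or $r+s<n-2p$. Then $\theta(r+p)=\theta(r)$, so $\pi(r+2p)-\pi(r)=2\theta_r$. Since $\pi$ takes only the values $0$ and $1$, we get $\theta_r=0$.

Otherwise $s<d<r+s$. By \eqref{eq:E}, $\theta_r$ is a multiple of $\theta(r+s)$. If $N\ge3d$, then $r+s<N-d$, and $\theta(r+s)=0$ by induction on $r$.

The case $N<3d$ cannot occur. It would force $p=q=d$ and $n=3d+k$ with $0<k<d$, and the core would consist of two ribbons on $[d,d+k]$ and $[2d,2d+k]$. Every $r<k$ satisfies $r+s<n-2p$, so $\theta(r+d)=0$ by the first case. The two ribbons would be equal, contrary to (ii).

Thus the good letters of $w$, and hence those of $\wt w$, have period $p$ below $n-d$. Where $m=0$ we have $\wt w(z)=w(n-z)$, so the good letters of $w$ also have period $p$ above $d$. As $N>2d$, they have period $p$ throughout. This proves the first and last assertions, and shows that $d_1\mid p$.

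Finally let $x$ be a source of $w$ or $\wt w$. If $n-x\ge d_1$, then \eqref{eq:E} and Lemma \ref{witness} show that $d_1\mid x$. This applies to the source $q$ of $\wt w$, since $n-q>p$. It then applies to every source, since $n-x>\min(p,q)$.
\end{proof}

\subsection{Case I: $d$ does not divide $n$}

If $m(0)\neq0$, then the plain letters are constant on each of the classes $0$ and $n$, and we take $f=d_1$.

Let $m(0)=0$, and choose $s\in(0,d)$ such that $(n,s)$ is admissible. For $z\equiv n$ with $0<z<n$, define $v(z)$ by
\[
b(z,s)=\big(m(s)-m(n+s)\big)v(z)-m(s)\pi'(z+s)+c_{n,s},
\]
where $\pi'$ refers to $w'$. Define $\wt v$ in the same way from the second pair. By Lemma \ref{good}, $\wt v-v$ is constant.

Let $z\equiv n$ be plain in $w$ and let $x$ be a source of $w$. By \eqref{eq:b} and Lemma \ref{good}, $v(z+ix)=\pi(z)$ whenever $z+ix<n$. The same holds for $\wt v$ and $\wt w$. All positions in $(0,p)$ are plain in $w$, so $v$ has period $p$. Likewise it has period $q$, and so period $\gcd(p,q)$ by \cite{FW}.

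Let $f$ be the least multiple of $d_1$ that is a period of $v$. For a source $x$ of either word we have $n-x>f$. So $v(z+x)=v(z)$ for $0<z<f$, and $f\mid x$. The plain letters of $w$ are given by $v(z)$ when $z\equiv n$, and by $\wt v(n-z)$ when $z\equiv0$. This proves Proposition \ref{period} in Case I.

\subsection{Case II: $d$ divides $n$}\label{caseII}

Put $d_0=d$. If $d_1=d_0$ we take $f=d$. Otherwise we extend $d_0,d_1$ to a chain in which each term properly divides the next. At stage $i\ge1$ the following will hold.
\begin{itemize}
\item $d_{i-1}$ divides $n$, and $d_i$ divides all sources of $w$ and $\wt w$.
\item The letters of $w$ outside $d_{i-1}\ZZ$ have period $d_i$.
\item Let $c\in d_{i-1}\ZZ\setminus d_i\ZZ$ with $0<c\le n-d_i$. There is a homogeneous $\lambda_c\in\Lambda$ of degree $c$ such that $[t^c]\log\psi=\lambda_c(\chi/\psi)$ for every pair $(\psi,\chi)$ with constant terms $1$ that is supported on $d_{i-1}\ZZ$ and fits $w$ or $\wt w$.
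\end{itemize}

\noindent{\bf The basic computation.} Suppose that $(\psi,\chi)$ is supported on $d_{i-1}\ZZ$ and that $\lambda_{c'}$ has been found for all $c'<c$. Put $\gamma=[t^c]\log\psi$. Then
\[
\psi=\psi^\flat\,\xi\,(1+\gamma t^c+\cdots),
\]
where $\psi^\flat=\exp\sum_{c'<c}\lambda_{c'}t^{c'}$ is polynomial in $H=\chi/\psi$, and $\xi$ is a series in $t^{d_i}$.

Consider a class modulo $d_{i-1}$ whose letters are plain and have period $d_i$. Define its projection $\pi_r$ from $(\psi,\chi)$ as before. It has the form $\psi^{-1}\Pi\psi$. Here $\Pi$ is triangular with diagonal entries $\pi(z)$, is polynomial in $H$, and commutes with $t^{d_i}$. So $\xi$ cancels, and
\begin{equation}\label{eq:gamma}
[t^{z+c}]\,\pi_r(t^z)=\gamma\,\big(\pi(z+c)-\pi(z)\big)+(\text{a polynomial in }H).
\end{equation}
The polynomial depends only on the letters of the class and on the earlier $\lambda_{c'}$. It is zero if those letters are constant.

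\medskip
\noindent{\bf Stage 1.} Only the third property needs proof. As $d_1\nmid c$, the function $\theta(z)=\pi(z+c)-\pi(z)$ on good positions is not zero. By Lemma \ref{witness} it violates \eqref{eq:E} for some $z,y$ with $z+y<d_1$.

Take the coefficient of $t^{z+y+c}$ in $\mathcal B(t^z,t^y)$, which is allowed because $z+y+c<n$. By Lemma \ref{hess} and \eqref{eq:gamma}, it is a nonzero multiple of $\gamma$ plus a polynomial in $H$. It is itself a polynomial in $H$, so solving for $\gamma$ gives $\lambda_c$.

By Lemma \ref{good}, each good class either has the same letters in $w$ and $\wt w$ or is constant in both. Hence the same $\lambda_c$ serves for both words.

\medskip
\noindent{\bf From stage $i$ to stage $i+1$.} For $z\in d_{i-1}\ZZ\setminus d_i\ZZ$ with $0<z\le n-d_i$, let $-v(z)$ be the coefficient of $h_z$ in $\lambda_z$. Let $z$ be plain in $u$ and let $x>0$ be a source. Apply the third property to
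\[
\psi=1+\alpha t^x-\ve\pi(z)t^z,\qquad\chi=1+\alpha t^x+\ve(1-\pi(z))t^z .
\]
We get $v(z+lx)=\pi(z)$ for all $l\geq0$ with $z+lx\le n-d_i$.

Taking $x=p$ in $w$ and $x=q$ in $\wt w$ shows that $v$ has periods $p$ and $q$. By \eqref{eq:room} and \cite{FW} it has period $\gcd(p,q)$. Extend $v$ periodically, and let $d_{i+1}$ be the least multiple of $d_i$ that is a period.

Let $c$ be a multiple of $d_i$ but not of $d_{i+1}$. The function $v(z+c)-v(z)$ is not zero, and it sums to zero over each class modulo $d_i$ in one period. Hence
\begin{equation}\label{eq:wit}
v(z+c)\ne v(z)\quad\text{for some }0<z<d_{i+1}-d_i .
\end{equation}
Every source $x$ satisfies $n-x>d_{i+1}$, so \eqref{eq:wit} shows that $d_{i+1}\mid x$.

Now let $z\in d_{i-1}\ZZ$ be plain in $w$. If $d_i\nmid z$ and $z\le n-d_i$, then $\pi(z)=v(z)$. If $d_i\nmid n-z$ and $z\ge d_i$, then $\pi(z)=v(n-z)$, because $w(z)=\wt w(n-z)$. By \eqref{eq:room} the two ranges overlap in a full period. So the plain letters of $w$ have period $d_{i+1}$, except possibly at positions $z$ for which $d_i$ divides both $z$ and $n-z$.

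If $d_i\nmid n$, or if $d_{i+1}=d_i$, then Proposition \ref{period} holds with $f=d_{i+1}$.

Otherwise the first two properties hold at stage $i+1$. For the third, let $c\in d_i\ZZ\setminus d_{i+1}\ZZ$ with $c\le n-d_{i+1}$. Choose $z$ as in \eqref{eq:wit}, so that $z+c<n-d_i$. The class of $z$ modulo $d_i$ is plain, and up to $n-d_i$ its letters are given by $v$ in both words.

Take a pair supported on $d_i\ZZ$, and perturb it within this class so that $\log H$ changes by $\ve t^z$. Then $\log\psi$ changes by $-\ve\pi_r(t^z)$. Hence $[t^{z+c}]\pi_r(t^z)$ is, up to sign, a derivative of $\lambda_{z+c}$, and so a polynomial in $H$. Now \eqref{eq:gamma} at stage $i+1$, together with \eqref{eq:wit}, gives $\lambda_c$, the same for both words.

All the $d_i$ divide $p$, so the process stops. This completes the proof of Proposition \ref{period}.

\subsection{Proof of necessity}

Take the least $f$ allowed by Proposition \ref{period}, and write $n=n_1f+k$ with $0\le k<f$. The words $w$ and $w'$ differ by the $f$-periodic function $m$, and $m(0)=0$ if $k=0$. Hence
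\[
D=U\circ_kE,\qquad D'=U\circ_kE'
\]
for one connected diagram $U$ and two ribbons $E,E'$. Let $\kappa,g_j$ and $\kappa',g_j'$ be as in Lemma \ref{comp}. Let $\varphi_\kappa$ and $\varphi_{\kappa'}$ be the series of that lemma for $E^*$ and $E'^*$. From $\psi\varphi\equiv\psi'\varphi'$ we obtain
\[
\psi_\kappa\varphi_\kappa\equiv(1+\gamma_1t^f+\gamma_2t^{2f}+\cdots)\,\psi_{\kappa'}\varphi_{\kappa'}\pmod{t^n}
\]
for some rational functions $\gamma_j$. By \eqref{eq:grad} we have $\delta g_j=[t^{k+jf}]\psi_\kappa\varphi_\kappa\,\delta H$.

\medskip
\noindent{\bf The case $k=0$.} Here $\delta g_1=\delta g_1'$ for every $\delta$, so $E\sim E'$. The theorem follows from \cite{BTW} and associativity.

\medskip
\noindent{\bf The case $k>0$.} In the same way $g_0=g_0'$. Suppose that $1\le j\le n_1$ and $\gamma_1=\cdots=\gamma_{j-1}=0$. Then $\delta(g_j-g_j')=\gamma_j\,\delta g_0$. The function $g_0$ can replace $h_k$ as a free generator of $\Lambda$. So $g_j-g_j'$ is a homogeneous polynomial in $g_0$. It is therefore zero or a nonzero multiple of $g_0^a$, where $a=(k+jf)/k>2$.

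Put $H=(1-\beta t)/(1-\alpha t)$. Then the function $F$ of any ribbon is $\alpha-\beta$ times a monomial in $\alpha$ and $\beta$. A nonzero difference of two such functions is not divisible by $(\alpha-\beta)^3$. Hence $g_j=g_j'$ and $\gamma_j=0$.

By induction the initial ribbons $K,K'$ of length $n$ of $\kappa,\kappa'$ are equivalent. Write them as $K_1\circ\cdots\circ K_r$ and $K_1'\circ\cdots\circ K_r'$ as in \cite{BTW}, with no factor a single box. Let $c$ be the length of $K_2\circ\cdots\circ K_r$, or $c=1$ if $r=1$. Then $c$ is a proper divisor of $n$. Both $\kappa$ and $\kappa'$ take equal values at $z$ and $z+c$ whenever $c\nmid z$ and $0<z<n-c$.

We claim that $c\mid f$. Suppose not. Every class modulo $f$ then contains such a $z$, because $n>3f$ by \eqref{eq:room}. Indeed, if $c=n/2$ take $z\le f$, and if $c\le n/3$ take a suitable $z\le2f$. So $c$ is a period of $\kappa$ and $\kappa'$. The minimality of $f$ gives $f\mid c$, and hence $f\mid n$. This contradicts $k>0$.

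Thus $c$ divides both $f$ and $k$, and the inner letters of $K_1$ have period $f/c$. Let $E_1$ and $E_1'$ be the initial ribbons of $K_1$ and $K_1'$ of length $(k+f)/c$. Since $K_1'\in\{K_1,K_1^*\}$, we have $E_1'\in\{E_1,E_1^*\}$. Finally,
\[
D=(U\circ_{k/c}E_1)\circ K_2\circ\cdots\circ K_r,\qquad
D'=(U\circ_{k/c}E'_1)\circ K'_2\circ\cdots\circ K'_r .
\]
Undoing the possible rotation of $D'$ rotates every factor. This proves Theorem \ref{main}.\qed

\end{document}
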